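\documentclass[pra,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\myparagraph}[1]{\medskip{\it #1} -- }
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Hk}{\hat H_{\rm kin}}
\newcommand{\Hd}{\hat H_d}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\proofend}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Proof of a first-order Mott transition for three fermionic flavors on a random lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The repulsive SU(3) Hubbard model is studied on a sparse random bipartite lattice with a large but
finite mean coordination number. We prove that, at low positive temperature $T$ and large finite
interaction, the Mott plateau at one particle per site ends in a first-order transition: the density
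jumps by at least a constant times $T$, and the compressibility grows in proportion to the volume. No
mean-field approximation is made, and no type of flavor order is excluded. The proof compares two
energies, measured in units of the scaled hopping $t^*$. Dilute extra particles gain at most
$4/\sqrt3$ each in the flavor-disordered insulator, whereas they can gain $1+\sqrt2$ in an ordered
background. We also bound the width and the mean compressibility of the ``semi-compressible'' region
between the two Mott plateaus.
\end{abstract}

\maketitle

Fermionic atoms in optical lattices have turned the Hubbard model into a system whose equation of
state can be measured. Incompressible Mott regions were first seen with two internal states
\cite{Jordens,Schneider} and later with SU($N$) symmetric interactions \cite{Taie,Hofrichter}. In a
trap, the local chemical potential sweeps across the edge of each Mott plateau. Whether the density
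is continuous there is thus a basic question about these gases.

For three flavors, Gorelik and Bl\"umer \cite{GB} addressed it by quantum Monte Carlo simulations
within dynamical mean-field theory (DMFT) \cite{Georges}. Considering homogeneous phases with a
semi-elliptic density of states, they found hysteresis at the plateau edges at low temperature and a
``semi-compressible'' state between the fillings $n=1$ and $n=2$. Their results parallel those for
two and four flavors \cite{Kotliar} and were extended to $N\le5$ with the numerical renormalization
group \cite{Lee}. Flavor order has been included in a Gutzwiller calculation, which gives several
first-order transitions in the ground state \cite{Rapp}, and more recently in DMFT \cite{Fujii}. All
of this evidence is numerical or variational, and it rests on the limit of infinite coordination
number. On the rigorous side, Grover has established a Mott gap for two flavors at strong coupling on
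arbitrary graphs \cite{Grover}, but this does not determine how the plateau ends. We know of no
earlier proof of a density jump at $T>0$ for three flavors, even within DMFT.

In this paper, we prove such a jump for the lattice Hamiltonian itself, with exactly three flavors
and at finite coordination number. The full Gibbs state is considered, so that all ordered phases
take part in the competition.

The lattice has two sublattices $A$ and $B$ of $M$ sites each, and $L=2M$. Each pair $i\in A$,
$j\in B$ is joined by a bond with probability $Z/M$, independently of the others. The mean
coordination number $Z$ is fixed as $M\to\infty$. This lattice is locally a tree, and for large $Z$
its density of states approaches the semi-ellipse used in Ref.~\cite{GB}. We put
$\tau_{ij}=t^*/\sqrt Z$ on bonds and $\tau_{ij}=0$ otherwise, and choose units with $t^*=k_B=1$. The
Hamiltonian is
\begin{gather}
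\hat H=\Hk+U\hat W-\mu\sum_u\hat n_u,\label{eq:H}\\
\Hk=-\sum_{i\in A,\,j\in B}\sum_{\alpha=1}^3\tau_{ij}
 \big(c^\dagger_{i\alpha}c_{j\alpha}+{\rm h.c.}\big),\nonumber\\
\hat W=\tfrac12\sum_u(\hat n_u-1)(\hat n_u-2),\nonumber
\end{gather}
where $\hat n_u=\sum_\alpha c^\dagger_{u\alpha}c_{u\alpha}$. Up to a constant, $U\hat W$ is the usual
pair repulsion, with $\mu=0$ at half filling as in Ref.~\cite{GB}. The operator $\hat W$ counts empty
and triply occupied sites, which we call {\it defects}. Doubly occupied sites are {\it doublons}.

Our method is to exclude a whole interval of densities and then to show that the density must cross
it. This strategy is familiar from classical spin systems \cite{KS,BC}. The estimates are first
derived for Gaussian all-to-all hopping, a known realization of DMFT \cite{Georges}, and are then
transferred to the sparse lattice with an explicit error.

\myparagraph{Transition at low temperature}
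Let $n(\mu)$ be the thermal mean density at $T=1/\beta$, let $\kappa=dn/d\mu$, and set
\[
\omega_0=4/\sqrt3=2.309\ldots,\qquad \omega_1=1+\sqrt2=2.414\ldots
\]
``With high probability'' means with a probability tending to one as $M\to\infty$. The symbol $o(1)$
refers to the same limit.

\begin{theorem}\label{thm}
For every $\varepsilon\in(0,\frac1{30}]$ there are constants $a,C,T_0>0$ with the following property.
Fix
\[
0<T\le T_0,\qquad U\ge C/T,\qquad Z\ge C/T^6 .
\]
With high probability the lattice has a chemical potential $\mu^*$,
\begin{equation}\label{eq:loc}
-4-\varepsilon<\mu^*<-\omega_1+\varepsilon,
\end{equation}
such that the following holds for every fixed $\gamma>0$.

(a) If $-U/16\le\mu\le\mu^*-\gamma$, then $|n(\mu)-1|\le x_1+o(1)$, where
\[
x_1=e^{-(|\mu|-\omega_0-\varepsilon)/T}
 +\frac{800}{\varepsilon}\Big(\frac1U+\frac1{T^2\sqrt Z}\Big)\le\frac{aT}2 .
\]

(b) If $\mu\ge\mu^*+\gamma$, then $n(\mu)\ge1+aT-o(1)$.

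(c) $\kappa(\mu^*)\ge a^2TL/20$.
\end{theorem}

Along any sequence of such lattices for which $\mu^*$ and the pressure converge, the limiting density
therefore jumps by at least $aT/2$. Convergent subsequences exist by compactness. Note that the
activation energy $|\mu|-\omega_0-\varepsilon$ in (a) exceeds $1/30$ all the way up to $\mu^*$. Apart
from corrections that vanish for large $U$ and $Z$, the doping is still exponentially small when the
plateau ends.

The map $c_{u\alpha}\to\pm c^\dagger_{u\alpha}$, with opposite signs on $A$ and $B$, gives
$n(-\mu)=3-n(\mu)$. Hence the plateau $n=2$ begins with a second jump at $-\mu^*$, and the
semi-compressible region is bounded by two first-order transitions. Its mean compressibility,
including the jumps, is $[1+O(T)]/(2|\mu^*|)$. By Eq.~(\ref{eq:loc}), this lies between $1/8$ and
$(\sqrt2-1)/2\approx0.207$, up to $O(\varepsilon+T)$. The value $\kappa(0)\approx0.2$ reported for
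the homogeneous phase \cite{GB} is near the upper end of this range.

The theorem follows from bounds at fixed particle number. Let $Q_K$ be the trace of
$e^{-\beta(\Hk+U\hat W)}$ over states with $L+K$ particles, and write
\[
\varphi(x)=L^{-1}\ln\big(Q_K/3^L\big),\qquad x=K/L\in[-1,2].
\]
Put $h(x)=x\ln(e/x)$ on $[0,1]$ and $h(x)=1$ for $x\ge1$. This function is concave, nondecreasing and
subadditive, and $\binom Lk\le e^{Lh(k/L)}$. With $C_0=9\times10^4$, define
\[
G(x)=h(x)+\beta x\min\{4,\ \omega_0+C_0\beta x\}.
\]

\begin{proposition}\label{prop}
Fix $\beta\ge1$, $U\ge72$ and $Z\ge1$, and let $\delta=200\,(\beta/U+\beta^3/\sqrt Z)$. Then
$\varphi(0)\ge0$. With high probability, for all $x$,
\begin{equation}\label{eq:upper}
\varphi(x)\le G(x_+)-\beta Ux_-/8+\delta,
\end{equation}
where $x_\pm=\max\{\pm x,0\}$. For every $\varepsilon>0$ there is $x_2>0$, depending only on
$\varepsilon$, such that with high probability
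\begin{equation}\label{eq:lower}
\varphi(\lfloor x_2L\rfloor/L)\ge\beta x_2(\omega_1-\varepsilon/2)-\ln3-\delta .
\end{equation}
\end{proposition}

For $x\ll T$, Eq.~(\ref{eq:upper}) limits the gain per doublon to about $\omega_0$. For $x\gg T$,
Eq.~(\ref{eq:lower}) shows that it pays to give up the flavor entropy $\ln3$ in order to gain
$\omega_1>\omega_0$.

\myparagraph{Doublons in the disordered insulator}
In Lemmas \ref{lem:walk}--\ref{lem:trial}, the $\tau_{ij}$ are independent, centered, real Gaussian
variables of variance $1/M$. Let $(t_{uv})$ be the symmetric $L\times L$ matrix with off-diagonal
blocks $\tau$ and $\tau^T$. We use the following fact \cite{DS}. For $m\ge m'$, all singular values
of an $m\times m'$ matrix of independent standard Gaussians lie in
\begin{equation}\label{eq:DS}
[\sqrt m-\sqrt{m'}-\xi,\ \sqrt m+\sqrt{m'}+\xi]
\end{equation}
with probability at least $1-2e^{-\xi^2/2}$. In particular, the event
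$\cG=\{\|\tau\|\le2+M^{-1/4}\}$ has high probability.

Let $P_{u,m}$ project on $\hat n_u=m$, put $d_{u\alpha}=c_{u\alpha}P_{u,2}$, and define
\[
\Hd=-\sum_{u,v,\alpha}t_{uv}\,d^\dagger_{u\alpha}d_{v\alpha}.
\]
This operator moves one particle from a doublon to a singly occupied site. It preserves each
{\it block}, by which we mean a subspace with prescribed empty sites, prescribed triply occupied
sites, and a given number $k$ of doublons. Since $\sum_\alpha d^\dagger_{u\alpha}d_{u\alpha}=2P_{u,2}$,
we have on a block
\begin{equation}\label{eq:norm}
\|\Hd\|\le2\|\tau\|k .
\end{equation}

The next lemma replaces this gain of about $4$ per doublon by $\omega_0$. The number $\omega_0$ is
the band edge of a single doublon in the retraceable-path picture \cite{BR}, with the hopping enhanced
by degeneracy \cite{GKM}. Here it is needed as a bound at positive density. We adapt the counting of
walks used for random matrices \cite{FK}.

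\begin{lemma}\label{lem:walk}
Let $\tr$ be the normalized trace on a block. For $\beta\ge1$,
\[
\E\big[1_{\cG}\tr e^{-\beta\Hd}\big]\le4\exp\big(\beta\omega_0k+C_0\beta^2k^2/L\big).
\]
\end{lemma}

{\it Proof.} We may take $k\ge1$. The main step is the bound
\begin{equation}\label{eq:mom}
\E\tr\Hd^{2p}\le(\omega_0k)^{2p}\,e^{144\,p(p+k)/M}.
\end{equation}
In the occupation basis, a single hop has matrix elements $0$ or $\pm1$. By Wick's theorem, the left
side is at most $M^{-p}$ times the number of {\it histories}, averaged over the initial configuration.
A history is a sequence of $2p$ allowed hops that restores the initial configuration, together with a
pairing of the hops in which partners join the same two sites, in either direction. We say that the
earlier hop of a pair {\it opens} a link between these sites and that the later one {\it closes} it.

Fix the initial set $S$ of doublons and their flavors, and label the doublons. The initial flavors of
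the singly occupied sites are then independent and uniform. A history is determined by
\begin{enumerate}
\item[(i)] the type of each hop, opening or closing, and the label of the doublon that moves,
\item[(ii)] the target sites of the $p$ opening hops,
\item[(iii)] for each closing hop, one of the open links at the site of the moving doublon,
\item[(iv)] the flavor carried by each hop.
\end{enumerate}
There are at most $(2k)^{2p}$ choices in (i), and they fix the sublattice of every target. The factor
$M^{-p}$ thus turns the sum over (ii) into an average over independent targets, each uniform on its
sublattice. Let $r_v$ be the number of targets equal to $v$. Call $v$ {\it simple} if $v\notin S$ and
$r_v=1$, and let $\ell$ be the sum of $r_v$ over all other sites.

{\it Choices in} (iii). Up to a given time, let $I_o$, $I_c$ count the arrivals at $v$ by opening and
closing hops, and let $O_o$, $O_c$ count the departures. The number of open links at $v$ is
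$I_o+O_o-I_c-O_c$, and the net number of arrivals is $I_o+I_c-O_o-O_c$. Their sum is $2(I_o-O_c)$.
Both numbers vanish at the end of a history, so exactly $r_v$ closing hops depart from $v$.

While $v$ holds a doublon, the net number of arrivals is $0$ for $v\in S$ and $1$ for $v\notin S$.
There are then at most $2r_v$ open links at $v$, and at most one if $v$ is simple. Along any history,
the product of the numbers of options in (iii) is therefore at most $\prod'_v(2r_v)^{r_v}$, where the
prime omits simple sites and $0^0=1$. This product also bounds the number of valid choices in (iii).
Indeed, picking uniformly among the options at each step produces every valid choice with a
probability at least equal to its inverse.

{\it Choices in} (iv). Fix (i)--(iii) and assign the flavors in time order. Any hop has at most two
options. The first hop that touches a simple site $v$ is an arrival, and it is an opening because $v$
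has no link yet. The initial flavor at $v$ is independent of the earlier assignments and blocks each
of the two flavors of the doublon with probability $1/3$. This hop therefore multiplies the mean
number of assignments by $4/3$.

The last hop that touches $v$ is a departure, and it cannot open a link. It is thus the unique closing
departure from $v$. It has at most one option, because it must leave the initial flavor behind. There
remain $\ell$ openings and $\ell$ closings, so the mean number of assignments is at most
$(4/3)^{p-\ell}4^\ell=(4/3)^p3^\ell$.

{\it Average over} (ii). We have shown that the left side of Eq.~(\ref{eq:mom}) is at most
$(2k)^{2p}(4/3)^p=(\omega_0k)^{2p}$ times the largest mean value of
\[
X=\prod\nolimits'_v(6r_v)^{r_v}.
\]
Add the targets one at a time. Raising $r_v$ from $r$ to $r+1$ multiplies $X$ by at most
$1+144\,r+5\cdot1_{v\in S}$. For $r=0$ the factor is $1$ or $6$, for a simple site it is $144$, and
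otherwise it is at most $6e(r+1)$. The average of this bound over a sublattice is at most
$1+(144p+5k)/M$. Taking the $p$th power proves Eq.~(\ref{eq:mom}).

On $\cG$, the spectrum of $\beta\Hd$ lies in $|y|\le6\beta k$ by Eq.~(\ref{eq:norm}). For such $y$ and
$p>17\beta k$ we have $y^{2p}/(2p)!\le4^{-p}$. Hence
\[
e^{-y}\le2\cosh y\le2+2\sum_{p\le17\beta k}\frac{y^{2p}}{(2p)!}.
\]
All terms are nonnegative, so we may drop $1_\cG$ and insert Eq.~(\ref{eq:mom}). For the retained $p$
one has $144\,p(p+k)/M\le C_0\beta^2k^2/L$, and the lemma follows. \proofend

\myparagraph{Impact of finite interaction}
At finite $U$, the hopping also creates defects. The anticommutation relations bound this effect by
$O(1/U)$ per site, independently of the number of neighbors.

\begin{lemma}\label{lem:U}
For $\beta\ge1$ and $U\ge72$, uniformly in $x=K/L$,
\[
\frac1L\ln\frac{\E[1_\cG Q_K]}{3^L}\le G(x_+)-\frac{\beta Ux_-}8+\frac{178\beta}U+o(1).
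\]
\end{lemma}

{\it Proof.} Suppress the flavor index and write $c_u=d_u+b_u+b'_u$, with $b_u=c_uP_{u,1}$ and
$b'_u=c_uP_{u,3}$. Put $\tilde c_u=d_u+(b_u+b'_u)/2$ and $f_u=\sum_vt_{uv}\tilde c_v$. As $t$ is
symmetric,
\[
\Hk-\Hd=-\sum_{u,\alpha}\big[(b_u+b'_u)^\dagger f_u+{\rm h.c.}\big].
\]
Since $t_{uu}=0$, the operator $f_u$ anticommutes with $b_u^\dagger$. For any $\lambda>0$, the
Cauchy--Schwarz inequality gives
\begin{align*}
b_u'^\dagger f_u+{\rm h.c.}&\le\lambda P_{u,3}+\lambda^{-1}f_u^\dagger f_u,\\
b_u^\dagger f_u+{\rm h.c.}&=-(f_ub_u^\dagger+{\rm h.c.})\le\lambda P_{u,0}+\lambda^{-1}f_uf_u^\dagger .
\end{align*}
Moreover $\tilde c^\dagger\tilde c\le c^\dagger c$ and $\tilde c\,\tilde c^\dagger\le c\,c^\dagger$,
so that $\sum_{u,\alpha}(f_u^\dagger f_u+f_uf_u^\dagger)\le3\|\tau\|^2L$. Choosing $\lambda=U/6$, we
obtain on $\cG$, where $\|\tau\|\le3$,
\begin{equation}\label{eq:op}
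\Hk+U\hat W\ge\Hd+\tfrac12U\hat W-162L/U .
\end{equation}

The right side preserves the blocks. Consider a block with $m_0$ empty and $m_3$ triply occupied
sites, and put $y=(m_0+m_3)/L$. From $K=k-m_0+2m_3$ we get $k/L\le x_++y$ and $y\ge x_-$. The
dimension of the block is at most $3^Le^{Lh(k/L)}$. By Eq.~(\ref{eq:norm}) and Lemma~\ref{lem:walk},
the expectation of $1_\cG\Tr e^{-\beta\Hd}$ on it is at most $3^Le^{LG(k/L)+o(L)}$.

The function $G$ is nondecreasing and satisfies $G(x_++y)\le G(x_+)+h(y)+8\beta y$. For given $y$,
there are at most $e^{L[h(y)+y]}$ ways to place the defects. Relative to $G(x_+)$, these blocks
therefore contribute the exponent
\begin{align*}
&2h(y)+y+8\beta y-\beta Uy/2\\
&\quad\le[2h(y)-\beta Uy/4]-\beta Uy/8\\
&\quad\le2e^{-\beta U/8}-\beta Ux_-/8 .
\end{align*}
Now use $2e^{-\beta U/8}\le16\beta/U$, sum over the at most $L+1$ values of $y$, and include the
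constant in Eq.~(\ref{eq:op}). \proofend

\myparagraph{Doublons in an ordered background}
Our trial state has flavor 1 mainly on $A$, flavor 2 mainly on $B$, and a dilute Fermi sea of flavor
3. This is the antiferromagnetic metal studied by Rapp and Rosch in the Gutzwiller approximation
\cite{Rapp}. Since we need a true variational bound, we give a version whose energy can be evaluated
directly. Each particle of flavor 3 lets the particle that shares its site spread over the opposite
sublattice.

\begin{lemma}\label{lem:trial}
For every $\varepsilon>0$ there is $x_2>0$ such that, with high probability, there is a normalized
state $\Psi$ of $L+k$ particles, $k=\lfloor x_2L\rfloor$, with $\hat W\Psi=0$ and
$\langle\Psi|\Hk|\Psi\rangle\le-(\omega_1-\varepsilon/2)k$.
\end{lemma}

{\it Proof.} Take $x_2$ small. Apply Eq.~(\ref{eq:DS}) with $\xi^2=6k\ln(eM/k)$ and a union bound over
the $\binom Mk^2$ pairs of $k$-element subsets. With high probability, the following holds for all
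$I\subset A$ and $J\subset B$ with at most $k$ elements, where $\eta=O(\sqrt{x_2\ln(1/x_2)})$:
\begin{equation}\label{eq:rip}
\begin{gathered}
\tau_{IB}\tau_{IB}^T=1+O(\eta),\qquad\tau_{AJ}^T\tau_{AJ}=1+O(\eta),\\
\|\tau_{IJ}\|\le\eta .
\end{gathered}
\end{equation}
Errors are in operator norm, with absolute constants. The singular values of $\tau$ have the limiting
density $\sqrt{4-y^2}/\pi$ on $[0,2]$ \cite{MP}, so the $k$ largest are $2-O(\eta)$ with high
probability. The ground state $\chi=\sum_S\chi(S)|S\rangle$ of $k$ free fermions of flavor 3, chosen
real, thus has energy $-[2-O(\eta)]k$.

Let $\theta=\pi/8$ and $s=\tan\theta$. For a set $S$ of at most $k$ sites, define the $B\times A$
matrix $Y=Y(S)$ by $Y_{ji}=s\tau_{ij}$ if $i\in S$ and $j\notin S$, and $Y_{ji}=0$ otherwise. By
Eq.~(\ref{eq:rip}),
\begin{equation}\label{eq:gram}
Y^TY=s^2+O(\eta)\quad\text{on }S\cap A .
\end{equation}
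With a fixed order of the factors, put
\[
\Phi_1(S)=\frac{\prod_{i\in A}\big(c^\dagger_{i1}+\sum_jY_{ji}c^\dagger_{j1}\big)|0\rangle}
{\det(1+Y^TY)^{1/2}} .
\]
Define $\Phi_2(S)$ in the same way for flavor 2, with $A$ and $B$ exchanged. The trial state is
\[
\Psi=\sum_{|S|=k}\chi(S)\,|S\rangle\otimes\Phi_1(S)\otimes\Phi_2(S).
\]
A site in $A\setminus S$ contains flavor 1 and not flavor 3. A site in $A\cap S$ contains flavor 3 and
not flavor 2. The same holds on $B$ with $1\leftrightarrow2$, so there are no defects.

{\it Flavors 1 and 2.} The $BA$ block of the one-body density matrix of $\Phi_1(S)$ is
$Y(1+Y^TY)^{-1}$. It is supported on the entries where $Y=s\tau^T$. By Eq.~(\ref{eq:gram}), the energy
of flavor 1 is
\[
-\frac2s\Tr\frac{Y^TY}{1+Y^TY}=-|S\cap A|\,[\sin2\theta+O(\eta)] .
\]
Together with flavor 2, this gives $-k[\sin2\theta+O(\eta)]$.

{\it Overlaps.} Let $|R|=k-1$ and $Y=Y(R)$. The overlap of two determinants of the above form, with
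matrices $Y$ and $Y'$, is $\det(1+Y^TY')$ divided by their normalization factors.

Adding $i\in A\setminus R$ to $R$ replaces a zero column of $Y$ by a vector $y$. Then
$\det(1+Y^TY')=\det(1+Y^TY)$ and $Y'Y'^T=YY^T+yy^T$. Equation~(\ref{eq:gram}) gives
$\|y\|^2=s^2+O(\eta)$ and $\|Y^Ty\|=O(\eta)$. Hence
\begin{align}
\langle\Phi_1(R)|\Phi_1(R+i)\rangle&=[1+y^T(1+YY^T)^{-1}y]^{-1/2}\nonumber\\
&=\cos\theta+O(\eta).\label{eq:ov1}
\end{align}
Adding $j\in B\setminus R$ instead sets a row $z^T$ of $Y$ to zero, and $\|z\|\le s\eta$. Now
$Y^TY'=Y'^TY'$ and $Y^TY=Y'^TY'+zz^T$. The overlap is
$[1+z^T(1+Y'^TY')^{-1}z]^{-1/2}=1-O(\eta^2)$, and so
\begin{equation}\label{eq:ov2}
\|\Phi_1(R+j)-\Phi_1(R)\|=O(\eta).
\end{equation}
The same statements hold for $\Phi_2$ with $A\leftrightarrow B$.

{\it Flavor 3.} Its energy is $-2\sum_{ij}\tau_{ij}\langle c_{i3}\Psi|c_{j3}\Psi\rangle$, where
\[
c_{u3}\Psi=\sum_R(c_{u3}\chi)(R)\,|R\rangle\otimes\Phi_1(R+u)\otimes\Phi_2(R+u).
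\]
To control errors we use $\sum_u\|c_{u3}\chi\|^2=k$ and, for arbitrary vectors $\zeta_u$,
\begin{equation}\label{eq:bil}
\Big|\sum_{ij}\tau_{ij}\langle\zeta_i|\zeta_j\rangle\Big|^2\le
\|\tau\|^2\sum_{i\in A}\|\zeta_i\|^2\sum_{j\in B}\|\zeta_j\|^2 .
\end{equation}
Replace $\Phi_2(R+i)$ by $\Phi_2(R)$ for $i\in A$, and $\Phi_1(R+j)$ by $\Phi_1(R)$ for $j\in B$. By
Eqs.~(\ref{eq:ov2}) and (\ref{eq:bil}), the energy changes by $O(\eta)k$. For each $R$, the remaining
overlap is the product
\[
\langle\Phi_1(R+i)|\Phi_1(R)\rangle\,\langle\Phi_2(R)|\Phi_2(R+j)\rangle
\]
of a function of $i$ and a function of $j$. By Eqs.~(\ref{eq:ov1}) and (\ref{eq:bil}), each factor can
be replaced by $\cos\theta$ at a further cost of $O(\eta)k$. What is left is $\cos^2\theta$ times the
energy of $\chi$.

The total energy is $-k[2\cos^2\theta+\sin2\theta+O(\eta)]=-k[\omega_1+O(\eta)]$, and $\eta\to0$ as
$x_2\to0$. \proofend

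\myparagraph{Impact of finite coordination}
We now return to the sparse lattice, using Lindeberg's replacement method \cite{Chatterjee}. A
comparison of this type is known for classical spins on random graphs \cite{DMS}.

\begin{lemma}\label{lem:Z}
With high probability, for all $K$,
\[
\big|\ln Q_K^{\rm lattice}-\E\ln Q_K^{\rm Gauss}\big|\le27\beta^3M/\sqrt Z+o(M).
\]
\end{lemma}

{\it Proof.} Regard $F=\ln Q_K$ as a function of the $\tau_{ij}$. Each $\tau_{ij}$ multiplies an
operator of norm $3$. Duhamel's formula and H\"older's inequality give
$|\partial^mQ_K|\le(3\beta)^mQ_K$ for derivatives in one entry. Therefore
\[
|\partial F|\le3\beta,\qquad|\partial^2F|\le18\beta^2,\qquad|\partial^3F|\le162\beta^3 .
\]

First subtract the mean $\sqrt Z/M$ from all lattice entries. This changes the one-particle
Hamiltonian by a matrix of rank two with eigenvalues $\pm\sqrt Z$. By the Pauli principle, $\Hk$
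changes by at most $3\sqrt Z$ in norm, and $F$ changes by $O(1)$.

The centered entries have variance $1/M-Z/M^2$ and third absolute moment at most $1/(M\sqrt Z)$.
Replace them one at a time by the Gaussian entries, whose third absolute moment is at most
$2M^{-3/2}$. Expanding $F$ to second order around zero in the entry being replaced, we find that
$\E F$ changes in total by at most
\[
9\beta^2Z+27\beta^3M/\sqrt Z+54\beta^3\sqrt M .
\]

Finally, reveal the $M^2$ possible bonds one by one. The conditional expectations of $F$ form a
martingale with increments at most $c=3\beta/\sqrt Z$ and total conditional variance at most
$v=9\beta^2M$. For such a martingale, a deviation $\xi$ has probability at most
$2\exp[-\xi^2/(2v+2c\xi/3)]$ \cite{Freedman}. Take $\xi=M^{2/3}$ and sum over the $3L+1$ values of
$K$. \proofend

{\it Proof of Proposition \ref{prop}.} The $3^L$ basis states with one particle on every site have
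zero mean energy. Peierls' inequality gives $Q_0\ge3^L$, that is, $\varphi(0)\ge0$.

In the Gaussian model, $|\ln Q_K|\le L(3+\beta U+3\beta\|\tau\|)$. Events of probability $o(1)$ thus
contribute $o(L)$ to $\E\ln Q_K$. Lemma~\ref{lem:U} and Jensen's inequality bound this expectation
from above. Lemma~\ref{lem:trial} and $\ln Q_k\ge-\beta\langle\Psi|\Hk|\Psi\rangle$ bound it from
below. Lemma~\ref{lem:Z} now yields Eqs.~(\ref{eq:upper}) and (\ref{eq:lower}), since $\delta$ exceeds
the sum of all errors for large $M$. \proofend

\myparagraph{Density jump}
It remains to prove Theorem~\ref{thm}. Set $a=\varepsilon/(4C_0)$, and choose $C\ge72$ so large that
$\delta\le a\varepsilon/16$. We take $T_0\le1$ small enough, depending only on $\varepsilon$, for the
inequalities below. The sector $x$ has grand-canonical weight $e^{L\psi(x)}$, where
$\psi(x)=\varphi(x)+\beta\mu x$. Let $\Xi_-$ and $\Xi_+$ be the total weights of the sectors with
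$x\le aT$ and $x>aT$, respectively. Since $\psi(0)\ge0$, we have $\Xi_-\ge1$.

{\it The excluded interval.} Let $-U/16\le\mu\le\mu_1$, where $\mu_1=-\omega_1+\varepsilon$. Then
\[
|\mu|-\omega_0-\varepsilon\ge\omega_1-\omega_0-2\varepsilon>1/30 .
\]
The second term in $x_1$ equals $4\delta T/\varepsilon\le aT/4$. Hence $x_1\le aT/2$ for small $T$.

For $x_1<x\le aT$ we have $C_0\beta x\le\varepsilon/4$ and
$\ln(e/x)\le1+\beta(|\mu|-\omega_0-\varepsilon)$. If $\beta\varepsilon\ge4$, Eq.~(\ref{eq:upper})
gives
\[
\psi(x)\le x\big(1-\tfrac34\beta\varepsilon\big)+\delta
\le-\tfrac12\beta\varepsilon x+\delta\le-\delta .
\]
For $x<0$ it gives $\psi(x)\le-\beta U|x|/16+\delta$, which is at most $-\delta$ when $x<-x_1$. Within
$\Xi_-$, the event $|x|>x_1$ therefore has probability at most $(3L+1)e^{-\delta L}$. Denoting the two
conditional means by $\langle x\rangle_\pm$, we conclude that for large $L$
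\begin{equation}\label{eq:slope}
\frac{d}{d\mu}\ln\frac{\Xi_+}{\Xi_-}=\beta L\big(\langle x\rangle_+-\langle x\rangle_-\big)
\ge\frac{aL}3 .
\end{equation}
For all other $\mu$, this derivative is still positive.

{\it The crossing.} At $\mu=-4-\varepsilon$ and $x>aT$, Eq.~(\ref{eq:upper}) gives, for small $T$,
\[
\psi(x)\le x\Big[\ln\frac e{aT}-\beta\varepsilon\Big]+\delta
\le-\frac{a\varepsilon}2+\delta\le-\delta .
\]
Thus $\Xi_+<\Xi_-$ at this point.

At $\mu=\mu_1$, all sectors in $\Xi_-$ have $\psi\le1+\delta\le2$, so $\Xi_-\le e^{3L}$. For small
$T$, the sector in Eq.~(\ref{eq:lower}) belongs to $\Xi_+$ and has
\[
\psi\ge\tfrac12\beta\varepsilon x_2-\ln3-\delta\ge4 .
\]
Thus $\Xi_+\ge e^L\,\Xi_-$ at $\mu_1$. There is consequently a unique $\mu^*$ with $\Xi_+=\Xi_-$, and
it obeys Eq.~(\ref{eq:loc}).

For $\mu\le\mu^*-\gamma$, Eq.~(\ref{eq:slope}) gives $\Xi_+/\Xi_-\le e^{-a\gamma L/3}$, which proves
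(a). For $\mu\ge\mu^*+\gamma$ we get $\Xi_-/\Xi_+\le\max\{e^{-a\gamma L/3},e^{-L}\}$, which proves (b).
At $\mu^*$, the events $x\le aT/2$ and $x>aT$ both have probability $\frac12-o(1)$. Hence
\[
\kappa=\beta L\,{\rm Var}(x)\ge\big[\tfrac1{16}-o(1)\big]a^2TL ,
\]
which proves (c). \proofend

\myparagraph{Conclusion}
We have shown that the three-flavor Hubbard model on a sparse random bipartite lattice has first-order
transitions at both ends of its semi-compressible region. The discontinuous end of the Mott plateau,
previously inferred from DMFT for homogeneous phases, thus occurs in the unrestricted Gibbs state at
finite $Z$, $U$ and $T$. The condition $U\ge C/T$ only requires the temperature to lie well above the
superexchange scale $t^{*2}/U$. The origin of the jump is the inequality $1+\sqrt2>4/\sqrt3$, whose
left side relies on a third flavor that moves through a background formed by the other two.

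The theorem does not identify the phase just above $\mu^*$. It need not be our trial state, nor the
paramagnetic metal of Refs.~\cite{GB,Lee}. The constants are also far from optimal, so the proof does
not reach the temperatures and interactions simulated there and gives no useful estimate of the
critical end point. The edge of the plateau on the side $n<1$ is not covered. Perhaps the most
interesting open problem is the cubic lattice, where macroscopic mixtures of two phases fill the
excluded interval of densities and a bound on their interface free energy would be needed.

\end{document}
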